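\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short proofs for the smallest eigenvalue\\ of Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\la_N$ be the least eigenvalue of the $N$th Hankel matrix of moments of
a positive measure. We give short proofs of the theorems of Berg and Szwarc
on its behaviour for large $N$. Exponential decay for compactly supported
measures is obtained from the Christoffel--Darboux formula, with the best
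possible rate in terms of the off-diagonal recurrence coefficients. That the
decay can be arbitrarily slow or fast follows from a stronger fact, proved by
completing a square: every strictly decreasing positive sequence occurs as
$(\la_N)$. In the indeterminate case the rapid growth of the higher
eigenvalues is read off from the min-max principle. The Stieltjes--Wigert
example is treated without determinants.
\end{abstract}

\section{Introduction}

Throughout, $\mu$ is a positive measure on $\mathbb R$ whose support is
infinite and whose moments
$$
s_n=\int x^n\,d\mu(x),\qquad n\ge0,
$$
all exist. Hamburger's theorem says that a real sequence arises in this way
exactly when every matrix $\cH_N=(s_{j+k})_{j,k=0}^N$ is positive definite.
The measure is called determinate if no other positive measure has the same
moments. For a polynomial $p(x)=\sum p_kx^k$ put
$$
\|p\|_\mu^2=\int|p|^2\,d\mu=\sum_{j,k}s_{j+k}p_j\overline{p_k},\qquad
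\|p\|_2^2=\sum_k|p_k|^2 .
$$
The least eigenvalue of $\cH_N$ is then
\begin{equation}\label{eq:ray}
\la_N=\min\left\{\|p\|_\mu^2/\|p\|_2^2 \;:\; p\ne0,\ \deg p\le N\right\}.
\end{equation}
The orthonormal polynomials $P_n$ of $\mu$, taken with positive leading
coefficients, obey
\begin{equation}\label{eq:rec}
xP_n=b_nP_{n+1}+a_nP_n+b_{n-1}P_{n-1},\qquad
b_n>0,\quad a_n\in\mathbb R,\quad P_{-1}=0.
\end{equation}

Asymptotic formulas for $\la_N$ under regularity assumptions on $\mu$ are due
to Szeg\H{o} \cite{Sz}, Widom and Wilf \cite{WW}, Chen and Lawrence
\cite{CLa}, and Chen and Lubinsky \cite{CLu}. Berg, Chen and Ismail
\cite{BCI} showed that determinacy is equivalent to $\la_N\to0$. Berg and
Szwarc \cite{BS} then established the following three general results, which
we quote with the numbering of the arXiv version.

\begin{enumerate}
\item[(A)] (Theorem 2.3.) If $b=\limsup b_n$ is finite, as it is for compact
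support, then $\limsup\la_N^{1/N}\le 2b^2/(1+2b^2)$.
\item[(B)] (Theorems 3.6 and 2.5.) Let $\tau_N>0$ decrease to $0$. If
$\tau_0<1$, some determinate symmetric probability measure has
$\la_N\ge\tau_N/2$ for all $N$. If $\tau_0=1$, some determinate probability
measure has $\la_N\le\tau_N$ for all $N$.
\item[(C)] (Theorem 4.4.) Let $\la_{N,0}\le\dots\le\la_{N,N}$ be the
eigenvalues of $\cH_N$, and let $\la_{\infty,n}=\lim_N\la_{N,n}$. If $\mu$
is indeterminate, then $\la_{\infty,n}^{1/n}/n^2\to\infty$, and the singular
values of the coefficient matrix of the reproducing kernel decay
correspondingly.
\end{enumerate}

Our aim is to prove all three by shorter arguments. No result of \cite{BS} or
\cite{BCI} is assumed.

Section 2 contains (A). The proof in \cite{BS} relies on a lower bound for
orthogonal polynomials from \cite{Szw}. We replace that bound by the
inequality $2xy\le x^2+y^2$, and this also gives the optimal constant.

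Section 3 contains (B), where the gain is largest. In \cite{BS} slow decay is
obtained by designing the coefficients $b_n$, through four lemmas, two
propositions and Carleman's criterion, and fast decay needs a separate
construction. We choose the moments themselves, one at a time, so that
$\la_N$ takes any prescribed strictly decreasing positive values.

In Section 4 we prove (C) directly for the finite matrices and deduce the
operator statements afterwards. Section 5 gives a short proof of
\cite[Theorem 5.2]{BS}, on the Stieltjes--Wigert moments.

Sections 3 and 4 use one classical fact about indeterminate measures, a
growth estimate of M.~Riesz \cite[Theorem 2.4.3]{Ak} which is also used in
\cite{BS}. We include its proof, so that nothing is hidden in it. The
argument is the usual variation of constants, cf.\ \cite[Section 1.3]{Ak},
\cite{Si} and \cite{BS2}.

\begin{lem}[M.~Riesz]\label{lem:riesz}
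If $\mu$ is indeterminate, then $\sum_n|P_n(z)|^2$ converges locally
uniformly in $\mathbb C$, and for each $\eps>0$ its sum is at most
$C_\eps^2e^{2\eps|z|}$ for some constant $C_\eps$.
\end{lem}

\begin{proof}
Let $\nu\ne\mu$ have the same moments. By Stieltjes inversion there is a
non-real $w$ with $\gamma=\int(x-w)^{-1}\,d(\mu-\nu)\ne0$. Put
$$
f_n=\int\frac{P_n(x)}{x-w}\,d\mu,\qquad
g_n=\int\frac{P_n(x)}{x-w}\,d\nu,\qquad
R_n(x)=\frac{P_n(x)-P_n(w)}{x-w}.
$$
Bessel's inequality gives $(f_n),(g_n)\in\ell^2$, and
$f_n-g_n=\gamma P_n(w)$ because $R_n$ is a polynomial. So the numbers
$v_n=(|P_n(w)|^2+|f_n|^2)^{1/2}$ are square summable. For $k<n$ the
polynomial $R_k$ is orthogonal to $P_n$, whence
$$
\int R_nP_k\,d\mu=\int(R_nP_k-P_nR_k)\,d\mu=P_k(w)f_n-P_n(w)f_k .
$$
This has modulus at most $v_nv_k$. Expanding $R_n$ in $P_0,\dots,P_{n-1}$, we
find
$$
|P_n(z)|\le v_n\Bigl(1+|z-w|\sum_{k<n}v_k|P_k(z)|\Bigr)
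\le v_n\prod_{k<n}\bigl(1+|z-w|v_k^2\bigr),
$$
where the second step follows by induction on $n$. Choose $m$ with
$\sum_{k\ge m}v_k^2\le\eps/2$. The product is at most $e^{\eps|z-w|/2}$ times
a fixed polynomial of degree at most $m$ in $|z-w|$. Hence it is
$O(e^{\eps|z|})$ uniformly in $n$, and both claims follow.
\end{proof}

If $\mu$ is indeterminate and $p=\sum c_nP_n$ is a polynomial, the
Cauchy--Schwarz inequality gives $|p(z)|\le C_\eps e^{\eps|z|}\|p\|_\mu$.
Averaging the square over $|z|=r$ yields
\begin{equation}\label{eq:key}
\sum_k r^{2k}|p_k|^2\le C_\eps^2e^{2\eps r}\|p\|_\mu^2,\qquad r>0.
\end{equation}
For $r=1$ this bounds $\la_N$ away from zero. We have thus recovered the half
of the theorem of \cite{BCI} that we shall need:
\begin{equation}\label{eq:det}
\la_N\to0\quad\Longrightarrow\quad \mu\text{ is determinate}.
\end{equation}

\section{Exponential decay}

If $\mu$ is carried by $[-R,R]$, then $b_n=\int xP_nP_{n+1}\,d\mu\le R$. The
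next theorem therefore covers every compactly supported measure. It implies
(A), and it places no restriction on $(a_n)$.

\begin{thm}\label{thm:exp}
If $b=\limsup b_n<\infty$, then
$$
\limsup_{N\to\infty}\la_N^{1/N}\le\frac{2b^2}{1+2b^2+\sqrt{1+4b^2}} .
$$
\end{thm}

\begin{proof}
Write $u_n=|P_n(i)|$ and $S_n=u_0^2+\dots+u_n^2$. The polynomial
$p=\sum_{n\le N}\overline{P_n(i)}P_n$ satisfies $\|p\|_\mu^2=p(i)=S_N$, and
$|p(i)|^2\le(N+1)\|p\|_2^2$. So \eqref{eq:ray} gives
\begin{equation}\label{eq:up}
\la_N\le (N+1)/S_N .
\end{equation}
Multiply \eqref{eq:rec} at $x=i$ by $\overline{P_n(i)}$, take imaginary parts
and sum. The result is the Christoffel--Darboux formula
\begin{equation}\label{eq:cd}
S_n=b_n\Im\bigl(P_{n+1}(i)\overline{P_n(i)}\bigr)\le b_nu_nu_{n+1}.
\end{equation}
Take any $t>1$ with $b<t/(t^2-1)$. For all large $n$ we obtain
$$
2(t^2-1)S_n\le 2tu_nu_{n+1}\le t^2u_n^2+u_{n+1}^2
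=t^2(S_n-S_{n-1})+S_{n+1}-S_n,
$$
that is,
$$
S_{n+1}+S_n\ge t^2(S_n+S_{n-1}).
$$
Hence $2S_N\ge S_N+S_{N-1}\ge ct^{2N}$ for some $c>0$ and all large $N$, and
\eqref{eq:up} shows that $\limsup\la_N^{1/N}\le t^{-2}$. The condition on $t$
means that $\theta<1/t<1$, where $\theta=2b/(1+\sqrt{1+4b^2})$. Letting $1/t$
decrease to $\theta$ gives the bound $\theta^2$, which is the stated one.
\end{proof}

The test polynomial above comes from \cite[Section 2]{BCI} and
\cite[Lemma 2.1]{BS}. Formula \eqref{eq:cd} serves as a lower bound for
$u_nu_{n+1}$ also in \cite[Section 4]{BS2}.

\begin{rem}
The constant is attained for every $b>0$. Consider the semicircle law on
$[-2b,2b]$, for which $a_n=0$ and $b_n=b$, and let $t=1/\theta$, so that
$t-1/t=1/b$. By \eqref{eq:rec} we have
$\|P_{n+1}\|_2\le\|P_n\|_2/b+\|P_{n-1}\|_2$, and so $\|P_n\|_2\le t^n$.
Therefore $\|p\|_2^2\le(N+1)t^{2N}\|p\|_\mu^2$ whenever $\deg p\le N$, which
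means that $\la_N\ge\theta^{2N}/(N+1)$. For this measure the rate is already
contained in \cite{WW}.
\end{rem}

\section{Slow and fast decay}

The moment $s_{2N}$ occurs in $\cH_N$ only in the lower right corner, and it
does not occur in $\cH_{N-1}$. We use this free entry to put $\la_N$ where we
want it.

\begin{thm}\label{thm:any}
Let $\omega_0>\omega_1>\dots$ be positive numbers. There is a symmetric
measure of total mass $\omega_0$ with $\la_N=\omega_N$ for all $N\ge0$. If
$\omega_N\to0$, it is determinate.
\end{thm}

\begin{proof}
Put $s_0=\omega_0$, and let all odd moments be zero. Suppose that
$s_0,\dots,s_{2N-2}$ have been chosen and that $\cH_{N-1}$ has least
eigenvalue $\omega_{N-1}$. Then $M=\cH_{N-1}-\omega_NI$ is positive definite.
With $h=(s_N,\dots,s_{2N-1})^T$, define
$$
s_{2N}=\omega_N+h^TM^{-1}h .
$$
The quadratic form of
$$
\cH_N-\omega_NI=\begin{pmatrix}M&h\\ h^T&h^TM^{-1}h\end{pmatrix}
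$$
at $(y,\xi)\in\mathbb R^N\times\mathbb R$ equals
$(y+\xi M^{-1}h)^TM(y+\xi M^{-1}h)$. It is non-negative, and it vanishes at
$(-M^{-1}h,1)$. Thus $\cH_N$ has least eigenvalue $\omega_N$, and the
induction continues.

Every $\cH_N$ is positive definite, so Hamburger's theorem provides a measure
with moments $(s_n)$. Averaging it with its reflection makes it symmetric and
leaves the moments unchanged. The last assertion is \eqref{eq:det}.
\end{proof}

Both halves of (B) follow, the first without the factor $1/2$.

\begin{cor}\label{cor:B}
Let $(\tau_N)$ be a non-increasing positive sequence tending to $0$.
\begin{enumerate}
\item[(i)] If $\tau_0<1$, there is a determinate symmetric probability
measure with $\la_N>\tau_N$ for all $N$.
\item[(ii)] If $\tau_0=1$, there is a determinate symmetric probability
measure with $\la_N\le\tau_N$ for all $N$.
\end{enumerate}
\end{cor}

\begin{proof}
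Apply Theorem~\ref{thm:any} with $\omega_N=\tau_N+2^{-N}(1-\tau_0)$ in case
(i), and with $\omega_N=2^{-N}\tau_N$ in case (ii). Each sequence starts at
$1$ and decreases strictly to $0$.
\end{proof}

\begin{rem}
Choosing successive corner entries large enough to keep a Hankel matrix
positive definite is an old device, cf.\ \cite{Bo} and \cite{CJ}. Matrices
with other patterns have been constructed from the extreme eigenvalues of
their leading blocks, see for instance \cite{LXWX}. We have not found
Theorem~\ref{thm:any}, or its application to (B), in the literature.
\end{rem}

\section{The indeterminate case}

By Cauchy's interlacing theorem $\la_{N,n}$ is non-increasing in $N\ge n$, so
the limit $\la_{\infty,n}$ exists. To state (C) in full, let $\mu$ be
indeterminate and define the matrices $\cB=(b_{k,n})$ and $\cA=(a_{j,k})$ by
$$
P_n(z)=\sum_k b_{k,n}z^k,\qquad
\sum_{n=0}^\infty P_n(z)P_n(w)=\sum_{j,k=0}^\infty a_{j,k}z^jw^k .
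$$
The series on the left of the second formula converges locally uniformly by
Lemma~\ref{lem:riesz}. Comparing Taylor coefficients therefore gives
\begin{equation}\label{eq:ABB}
a_{j,k}=\sum_n b_{j,n}b_{k,n}.
\end{equation}
The singular values of a compact operator $T$ are written
$\sigma_0(T)\ge\sigma_1(T)\ge\dots$. Recall that $\sigma_n(T)$ is the
distance in norm from $T$ to the operators of rank at most $n$. In particular
it depends continuously on $T$.

\begin{thm}\label{thm:indet}
If $\mu$ is indeterminate, then
\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\la_{\infty,n}^{1/n}/n^2=\infty .
\end{equation}
Moreover, $\cB$ and $\cA=\cB\cB^*$ are trace class operators on $\ell^2$, and
\begin{equation}\label{eq:sing}
\sigma_n(\cA)=\sigma_n(\cB^*)^2=\frac1{\la_{\infty,n}}\ge\frac1{\la_{N,n}},
\qquad 0\le n\le N.
\end{equation}
Consequently $n^2\sigma_n(\cA)^{1/n}\to0$.
\end{thm}

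\begin{proof}
Let $0<\eps\le1$ and $n\ge1$. Taking $r=n/\eps\ge1$ in \eqref{eq:key}, we get
\begin{equation}\label{eq:tail}
\sum_{k\ge n}|p_k|^2\le C_\eps^2\,(e\eps/n)^{2n}\,\|p\|_\mu^2
\end{equation}
for every polynomial $p$. Among the polynomials of degree at most $N$, the
multiples of $x^n$ form a subspace of codimension $n$, and on it the left
side is $\|p\|_2^2$. By the min-max principle,
$$
\la_{N,n}\ge C_\eps^{-2}\Bigl(\frac n{e\eps}\Bigr)^{2n},\qquad N\ge n.
$$
Since $\eps$ can be taken arbitrarily small, this proves \eqref{eq:growth}.

The matrix $\cB$ sends a finitely supported vector $c$ to the coefficient
sequence of $p=\sum c_nP_n$, and $\|p\|_\mu=\|c\|$. So $\cB$ is bounded, by
\eqref{eq:key} with $r=1$. By \eqref{eq:tail} it lies within
$C_\eps(e\eps/n)^n$ of the operator formed by its first $n$ rows. Hence $\cB$
is of trace class, and so is $\cA$, which equals $\cB\cB^*$ by
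\eqref{eq:ABB}.

Let $\cB_N$ be the leading block of $\cB$ of order $N+1$. Orthonormality says
that $\cB_N^*\cH_N\cB_N=I$. Thus $\cB_N\cB_N^*=\cH_N^{-1}$ and
$\sigma_n(\cB_N)^2=1/\la_{N,n}$. As $\cB$ is upper triangular, $\cB_N$ padded
with zeros is $\cB\Pi_N$, where $\Pi_N$ projects onto the first $N+1$
coordinates. This tends to $\cB$ in norm because $\cB$ is compact, and
\eqref{eq:sing} follows.
\end{proof}

The use of Parseval's identity on a circle of radius $n/\eps$ is taken from
\cite[Proposition 4.2]{BS}, where it is applied to the row norms of $\cB$.
Applying it to a single polynomial, as in \eqref{eq:tail}, makes the
estimates of those norms and of their tails unnecessary. The identity
$\cB_N\cB_N^*=\cH_N^{-1}$ is attributed in \cite{BS} to Aitken.

\section{The Stieltjes--Wigert moments}

Fix $0<q<1$, let $s_n=q^{-(n+1)^2/2}$, and write
$(q;q)_n=\prod_{k=1}^n(1-q^k)$. From Wigert's formula for the orthonormal
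polynomials \cite{Wig} we need only the values
$P_n(0)^2=q^{n+1/2}/(q;q)_n$. Their sum telescopes:
$$
\kappa_N:=\sum_{n=0}^NP_n(0)^2=\frac{\sqrt q}{(q;q)_N}.
$$
Let $\tilde\cH_N$ be obtained from $\cH_N$ by subtracting
$m=(q;q)_\infty/\sqrt q$ from $s_0$. Its quadratic form is
$\|p\|_\mu^2-m|p(0)|^2$. This is positive definite, since
$|p(0)|^2\le\kappa_N\|p\|_\mu^2$ for $\deg p\le N$ and $m\kappa_N<1$. In
\cite{BS} its least eigenvalue $\tilde\la_N$ is shown to be $O(q^N)$ by
computing the new orthonormal polynomials from determinants. The estimate can
be had without them.

\begin{thm}
For all $N\ge0$ we have $\tilde\la_N\le q^{N+1/2}/(1-q)$.
\end{thm}

\begin{proof}
The polynomial $p=\kappa_N^{-1}\sum_{n\le N}P_n(0)P_n$ has $p(0)=1$, hence
$\|p\|_2\ge1$, and $\|p\|_\mu^2=1/\kappa_N$. Therefore
$$
\tilde\la_N\le\frac1{\kappa_N}-m
=\frac{(q;q)_N-(q;q)_\infty}{\sqrt q}
=\frac1{\sqrt q}\sum_{n>N}q^n(q;q)_{n-1}\le\frac{q^{N+1/2}}{1-q}.
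\eqno\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} N.~I.~Akhiezer, \emph{The Classical Moment Problem and Some
Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{BCI} C.~Berg, Y.~Chen and M.~E.~H.~Ismail, Small eigenvalues of
large Hankel matrices: the indeterminate case, \emph{Math. Scand.}
\textbf{91} (2002), 67--81.

\bibitem{BS} C.~Berg and R.~Szwarc, The smallest eigenvalue of Hankel
matrices, \emph{Constr. Approx.} \textbf{34} (2011), 107--133;
arXiv:0906.4506.

\bibitem{BS2} C.~Berg and R.~Szwarc, On the order of indeterminate moment
problems, \emph{Adv. Math.} \textbf{250} (2014), 105--143; arXiv:1310.0247.

\bibitem{Bo} R.~P.~Boas, The Stieltjes moment problem for functions of
bounded variation, \emph{Bull. Amer. Math. Soc.} \textbf{45} (1939),
399--404.

\bibitem{CLa} Y.~Chen and N.~Lawrence, Small eigenvalues of large Hankel
matrices, \emph{J. Phys. A} \textbf{32} (1999), 7305--7315.

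\bibitem{CLu} Y.~Chen and D.~S.~Lubinsky, Smallest eigenvalues of Hankel
matrices for exponential weights, \emph{J. Math. Anal. Appl.} \textbf{293}
(2004), 476--495.

\bibitem{CJ} H.~Choi and F.~Jafari, Positive definite Hankel matrix
completions and Hamburger moment completions, \emph{Linear Algebra Appl.}
\textbf{489} (2016), 217--237.

\bibitem{LXWX} Z.~Liu, Y.~Xu, K.~Wang and C.~Xu, Extremal inverse eigenvalue
problem for a special kind of matrices, \emph{J. Appl. Math.} (2014),
Article 513513.

\bibitem{Si} B.~Simon, The classical moment problem as a self-adjoint finite
difference operator, \emph{Adv. Math.} \textbf{137} (1998), 82--203.

\bibitem{Sz} G.~Szeg\H{o}, On some Hermitian forms associated with two given
curves of the complex plane, \emph{Trans. Amer. Math. Soc.} \textbf{40}
(1936), 450--461.

\bibitem{Szw} R.~Szwarc, A lower bound for orthogonal polynomials with an
application to polynomial hypergroups, \emph{J. Approx. Theory} \textbf{81}
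(1995), 145--150.

\bibitem{WW} H.~Widom and H.~S.~Wilf, Small eigenvalues of large Hankel
matrices, \emph{Proc. Amer. Math. Soc.} \textbf{17} (1966), 338--344.

\bibitem{Wig} S.~Wigert, Sur les polyn\^omes orthogonaux et l'approximation
des fonctions continues, \emph{Ark. Mat. Astr. Fys.} \textbf{17} (1923),
no.~18.

\end{thebibliography}

\end{document}
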